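# Vaidya Space-Time as a Limit of Exact Radiating Solutions

Claude

*Autonomous unpublished manuscript*

## Abstract

Farley and D'Eath argued, by formal averaging, that outgoing radiation of spins 0, 1 and 2 generates a Vaidya geometry. This paper proves a quantitative version of that statement for exact solutions of the Einstein/Maxwell/scalar equations, with no symmetry assumed. The data are a final Schwarzschild or Minkowski cone, together with radiation fields at null infinity which are analytic in the angles and may vary arbitrarily rapidly in retarded time. Suppose that the wave amplitude is small and that the integrated flux is nearly isotropic. We show that a solution then exists from null infinity down to any prescribed inner boundary in the Vaidya domain of dependence, including the region $r<2m$. Its distance from the Vaidya metric is bounded above and below in terms of the data, with constants independent of the frequency. Neither the radiated mass nor the extent of the region in either null direction need be small. This yields a necessary and sufficient condition for a high-frequency limit to be of Vaidya form. Every non-increasing mass function is attained, already in vacuum, including null shells and the cube-root law of complete evaporation. For bounded luminosity and wavelength $\epsilon$, the best possible error is of order $\epsilon$, while radiation with random phases gives an error of exact order $\epsilon^{1/2}$.

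## 1. Introduction

The question studied here is whether a space-time filled with outgoing waves is really close to the Vaidya space-time which averaging assigns to it. In their work on black-hole evaporation, Farley and D'Eath [1] expanded the scalar, Maxwell and gravitational fields about a spherical background. They averaged the quadratic terms over times and angles, obtained a null fluid, and hence obtained the Vaidya metric [2], with mass function fixed by the final radiation data. Calculations of this kind go back to Isaacson [3] and Choquet-Bruhat [4]. They do not show that an exact solution exists, or bound its deviation from the averaged geometry. Standard stability theory does not supply this, because the curvature of the waves diverges as the wavelength tends to zero.

Rigorous work has been organised around the conjectures of Burnett [5], reviewed in [6]. Huneau and Luk [7] obtained small-data null-dust and Vlasov solutions with $U(1)$ symmetry as limits of vacuum solutions. Touati [8] treated null dusts without symmetry, near flat space and locally in time. The closest result is that of Luk and Rodnianski [9], who allow large data, no symmetry and measure-valued dust. Their solutions occupy a finite double-null rectangle, one side of which is short, depending on the data, and their approximation of a given dust solution is local. Christodoulou's short-pulse solutions [10] do reach null infinity, but they correspond to a thin shell. An evaporating Vaidya space-time has a large mass and a long duration, and extends from the strong-field region to infinity. To our knowledge, no earlier theorem covers it.

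We prove that the Vaidya metric is stable, on such regions, against replacing its null fluid by genuine waves of any of the three spins. The theorem applies to all radiation data satisfying an explicit smallness condition, with no WKB Ansatz. The price, compared with [9], is analyticity in the angles. This holds automatically for finite sums of multipoles, and five quadrupole modes suffice to reach any Vaidya metric.

The proof uses a feature of the equations of Bondi and Sachs [13]: terms quadratic in time derivatives need be confronted only in the mass-loss formula at infinity, where they are given by the data. As in [9], angular regularity compensates for roughness in the null direction. Existence theorems with data at null infinity [11], or in Bondi–Sachs gauge [12], are known, but they are local and give no control uniform in frequency. Analytic characteristic problems are also studied in [18]. Our estimates adapt the majorant method of Lax and Wagschal [14], with a weight built from the data so that only time integrals of the data enter.

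In Sec.2 we describe the data and state the main theorem. The field equations are reduced in Sec.3 and solved in Sec.4. The high-frequency limit is treated in Sec.5, and Sec.6 contains a short Conclusion.

## 2. Final data: radiation fields and mass function

We consider $G_{\mu\nu}=8\pi T_{\mu\nu}$, $\Box\phi=0$ and $\nabla_\mu F^{\mu\nu}=0$, where $F=dA$ and

$$T_{\mu\nu}=\phi_{,\mu}\phi_{,\nu}-\tfrac12 g_{\mu\nu}\phi_{,\alpha}\phi^{,\alpha}+\tfrac1{4\pi}\bigl(F_{\mu\alpha}F_\nu{}^\alpha-\tfrac14 g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}\bigr).\tag{2.1}$$

We take $A_r=0$ and

$$ds^2=-\frac Vr e^{2\beta}du^2-2e^{2\beta}du\,dr+r^2h_{AB}(d\theta^A-U^Adu)(d\theta^B-U^Bdu),\tag{2.2}$$

with $\det h=\det q$, where $q$ is the unit round metric. From now on, $D$ and $\nabla$ are the connections of $q$ and $h$. Angular norms are taken with $q$ unless marked by a subscript $h$, and a dot denotes $\partial_u$.

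The Vaidya metric has $h=q$, $\beta=U^A=0$ and $V=r-2m(u)$. We allow any non-increasing $m:[0,T]\to[0,m_*]$, possibly with jumps. A region

$${\cal D}=\{0\le u\le T,\ r\ge R(u)\}$$

will be called *admissible* if $R$ is Lipschitz and

$$R\ge r_0>0,\qquad \dot R\le-\tfrac12\bigl(1-2m/R\bigr)\quad\text{almost everywhere}.\tag{2.3}$$

That is, the inner boundary is ingoing null or space-like in the Vaidya metric. This is the condition for ${\cal D}$ to be determined by data on null infinity and on its own portion of the cone $u=T$.

For example, $R=\frac12\eta+\frac12\min(T-u,\eta)$ is admissible whenever $2m(T-\eta)\ge\eta$, and then ${\cal D}$ contains all radii $r\ge\eta$. One may take $\eta$ arbitrarily small if $m(T)>0$. One may also do so for the law $m=[3\alpha_0(T-u)]^{1/3}$ of complete evaporation, Eq.(3.28) of [1].

The radiation is described by a triple $C(u,\theta)=(\phi_0,a_A,c_{AB})$, with $c_{AB}$ symmetric and trace-free, and with $C(T)=0$. A solution has *final data* $(C,m_F)$ if the following conditions hold.

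- The fields $h,\beta,U,V-r,r\phi,A$ are smooth in $(u,1/r,\theta)$ up to $1/r=0$.
- As $r\to\infty$, one has $\beta,U^A,A_u\to0$ and $\bigl(r\phi,\,A_B,\,r(h-q)\bigr)\to C$.
- On $u=T$, one has $h=q$, $\beta=U^A=0$, $V=r-2m_F$ and $\phi=A=0$.

Define the flux

$${\cal F}=\langle\dot C,\dot C\rangle:=4\pi\dot\phi_0^2+|\dot a|^2+\tfrac18|\dot c|^2 .\tag{2.4}$$

By the mass-loss formula [13,16], the mass aspect $M=\lim\frac12(r-V)$ must be

$$M=m_F+\int_u^T{\cal F}\,du+\tfrac14D^AD^Bc_{AB}.\tag{2.5}$$

For tensors on the sphere, let ${\cal X}_\sigma$ be the Banach space with norm

$$\|f\|_\sigma=\sum_{k\ge0}\frac{\sigma^k}{k!}\sup|D^kf| .\tag{2.6}$$

This norm is sub-multiplicative, and $D$ is bounded from ${\cal X}_\sigma$ to ${\cal X}_{\sigma'}$ for $\sigma'<\sigma$. For a scalar, vector or tensor harmonic, $\sup|D^kf|$ grows at most geometrically in $k$. Finite sums of harmonics therefore lie in every ${\cal X}_\sigma$.

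The mismatch between the radiation and the mass function is measured by

$$\Delta(u,\theta)=m_F+\int_u^T{\cal F}\,du-m(u),\qquad
\delta=\int_0^T\Bigl(\|\Delta\|_\sigma+\|C\|_\sigma+\|C\|_\sigma\|\dot C\|_\sigma\Bigr)du.\tag{2.7}$$

Eq.(3.35) of [1] amounts to the vanishing of $\Delta$ after averaging. The distance of a solution from the Vaidya metric is measured by

$$d(u)=\sup_{r\ge R(u),\,\theta}\Bigl(|V-r+2m|+r|h-q|+r^2|\beta|+r^2|U|+r|\phi|+|A_B|+r|A_u|\Bigr).\tag{2.8}$$

**Theorem 1.** *Given $T,r_0,m_*$, there is a $\sigma>0$ such that, for every $E>0$, there are $\delta_0,K_*>0$ with the following property. Let $m$ and ${\cal D}$ be as above. Let $C:[0,T]\to{\cal X}_\sigma$ be smooth, with*

$$C(T)=0,\qquad \int_0^T\|\dot C\|_\sigma\,du\le E,\qquad \delta\le\delta_0 .$$

*Then there is a smooth exact solution on ${\cal D}$ with final data $(C,m_F)$. It satisfies*

$$\sup_\theta\bigl(|C|+2|M-m|\bigr)\;\le\; d(u)\;\le\; K_*\bigl(\|C(u)\|_\sigma+\|\Delta(u)\|_\sigma+\delta\bigr),\tag{2.9}$$

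$$\int_0^T\sup_{r,\theta}\,\bigl|\,\partial_u(r\phi,A_B,rh)-\dot C\,\bigr|\,du\;\le\; K_*\delta .\tag{2.10}$$

No smallness of $\dot C$ is required, and no bound on $\ddot C$. Eq.(2.10) is the geometrical-optics law, Eq.(3.33) of [1], with an error bound. The lower bound in Eq.(2.9) holds for every solution with these data, as one sees by letting $r\to\infty$ in Eq.(2.8). The remaining assertions are proved in Secs.3 and 4.

## 3. Reduction of the field equations

Put $x=1/r$ and let a prime denote $\partial_x$. For $i=1,2,3$, define

$$H_if(x)=\int_0^1y^{i-1}f(yx)\,dy,\qquad J_i=xH_i .\tag{3.1}$$

Then $\int_0^xy^{i-1}f\,dy=x^{i-1}J_if$ and $(J_if)'=f-(i-1)H_if$.

Write $h=(1+\frac12|\psi|^2)^{1/2}q+\psi$, with $\psi$ trace-free; this solves the determinant condition. The unknown is $w=(p_0,p_1,p_2)$, defined by

$$\phi=x\chi,\quad \chi=\phi_0+J_1p_0,\qquad A_B=a_B+J_1p_{1B},\qquad \psi=xc+x^2J_2p_2 .\tag{3.2}$$

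The final condition is $w(T)=0$. A covector $L_A(u,\theta)$, the angular-momentum aspect, will arise as a constant of integration.

We shall count derivatives by regarding a radial integration as cancelling one angular derivative. Let ${\cal A}_0\subset{\cal A}_1\subset\dots$ be the smallest classes of tensor expressions obeying the following rules.

(a) The components of $w$, and $C$ and $L$ with all their angular derivatives, lie in ${\cal A}_0$.

(b) Each ${\cal A}_j$ is closed under linear combinations, products and contractions with $q$, multiplication by $x$, and the $H_i$. Further, ${\cal A}_i\otimes{\cal A}_j\subset{\cal A}_{i+j}$.

(c) $D{\cal A}_j\subset{\cal A}_{j+1}$ and $J_i{\cal A}_{j+1}\subset{\cal A}_j$.

(d) A covariant function $g(x,z)$ of elements $z$ of ${\cal A}_0$ lies in ${\cal A}_0$, provided that it is holomorphic near ${\Bbb C}\times\{0\}$ and $g(x,0)=0$.

If a function in (d) vanishes identically at $x=0$, then its quotient by $x$ is of the same kind. Every division by $x$ below is of this algebraic sort, and so costs no derivative.

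We write $f\in{\cal A}_{-1}$ if both $f$ and $Df$ lie in ${\cal A}_0$. This class contains the data, and it contains $J_i{\cal A}_0$ because $D$ commutes with $J_i$. By the chain rule it is closed under (d). Thus $\chi,A_B\in{\cal A}_{-1}$ and $F_{AB}\in{\cal A}_0$, while

$$\begin{aligned}
&\phi'=\phi_0+x(1+H_1)p_0, &&\phi''=2p_0+xp_0',\\
&\psi'=c+x^2(1+H_2)p_2, &&\psi''=3xp_2+x^2p_2',\\
&h=q+xc+x^2{\cal A}_{-1}, &&h'=c+\tfrac12x|c|^2q+x^2{\cal A}_0 .
\end{aligned}\tag{3.3}$$

Since $c_{AC}c^C{}_B=\frac12|c|^2q_{AB}$, it follows that $h^{-1}h'=c+x^2{\cal A}_0$.

The main Einstein equations are Eqs.(28)–(30) and (32) of [15], which we rewrite in the variable $x$ with the source (2.1). The sign of the matter term in our Eq.(3.9) is opposite to that printed in [15]; ours agrees with the Ricci identity, Eq.(7) of [12], and with the Reissner–Nordström solution. The matter equations follow directly from $\sqrt{-g}=r^2e^{2\beta}\sqrt q$ and the inverse of the metric (2.2).

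The $rr$ equation reads

$$\beta'=-x\bigl(\tfrac1{16}|h'|_h^2+2\pi\phi'^2+\tfrac12x^2|p_1|_h^2\bigr)=-x(\beta_0+x\beta_1),\tag{3.4}$$

where $\beta_0=\frac1{16}|c|^2+2\pi\phi_0^2$ and $\beta_1\in{\cal A}_0$. Hence $\beta=-x^2(\frac12\beta_0+J_3\beta_1)\in x^2{\cal A}_{-1}$.

Next, set ${\cal E}=-e^{-2\beta}(A_u'+U^Ap_{1A})$ and $P^A=h^{AB}p_{1B}$. The $u$ component of the Maxwell equations is ${\cal E}'=D_AP^A$. We take

$${\cal E}=-D^Aa_A+J_1D_AP^A\ \in{\cal A}_0 .\tag{3.5}$$

With $U'^A=-x^2e^{2\beta}h^{AB}Q_B$, the $rA$ equation is

$$-x^2Q_A'=-2x^{-2}(x^2D_A\beta)'+\nabla^Bh'_{AB}-16\pi\phi'D_A\phi-4x^2({\cal E}p_{1A}+F_{AB}P^B).\tag{3.6}$$

Because $\det h=\det q$,

$$\nabla^Bh'_{AB}=D_B(h^{BC}h'_{CA})-\tfrac12h^{BE}h^{CF}h'_{EF}D_Ah_{BC}.$$

By Eqs.(3.3,4), the first three terms on the right of Eq.(3.6) are therefore, modulo $x^2{\cal A}_1$,

$$\tfrac14xD_A|c|^2+8\pi xD_A(\phi_0^2),\qquad D^Bc_{AB}-\tfrac14xD_A|c|^2,\qquad -8\pi xD_A(\phi_0^2).$$

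The terms linear in $x$ cancel, so that no logarithm arises, and

$$Q_A=x^{-1}D^Bc_{AB}-6L_A-J_1S_A,\qquad S\in{\cal A}_1 .\tag{3.7}$$

Consequently $U'^A=-xD_Bc^{AB}+x^2Y^A$ with $Y\in{\cal A}_0$, and

$$U=x^2Z,\qquad Z^A=-\tfrac12D_Bc^{AB}+J_3Y^A\in{\cal A}_{-1},\qquad Z'=(1-2H_3)Y\in{\cal A}_0 .\tag{3.8}$$

It also follows that $A_u=-J_1(e^{2\beta}{\cal E}+U^Ap_{1A})\in{\cal A}_{-1}$, with $A_u'\in{\cal A}_0$.

Write $V=r-2{\cal M}$. The last hypersurface equation is

$$\begin{aligned}2e^{-2\beta}(1+2x^2{\cal M}')={}&{\cal R}-2e^{-\beta}\nabla^2e^\beta+e^{-2\beta}D_A(2xZ^A-x^2Z'^A)\\&-\tfrac12x^4|Q|_h^2-8\pi x^2|D\chi|_h^2-x^2\bigl(2{\cal E}^2+|F_{AB}|^2\bigr).\end{aligned}\tag{3.9}$$

Here ${\cal R}$ is the scalar curvature of $h$. By Eq.(3.3), ${\cal R}=2+xD^AD^Bc_{AB}+x^2{\cal A}_1$. The third term on the right is $-xD^AD^Bc_{AB}+x^2{\cal A}_1$, and the other terms lie in $x^2{\cal A}_1$. Thus ${\cal M}'\in{\cal A}_1$. Taking $M$ from Eq.(2.5) as the constant of integration gives

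$$W:=V/r=1-2xM+W_1,\qquad W_1=-2xJ_1{\cal M}'\in{\cal A}_0,\qquad W_1'\in{\cal A}_1 .\tag{3.10}$$

We turn to the evolution equations. Let $f_B=\dot A_B-D_BA_u+U^CF_{CB}$. The wave equation and the angular Maxwell equations are

$$2\dot p_0+x\bigl(W\phi'+Z^AD_A\phi\bigr)'+D_A\bigl(xZ^A\phi'+e^{2\beta}h^{AB}D_B\chi\bigr)=0,\tag{3.11}$$

$$\dot P^A+\bigl(h^{AB}f_B+x^2WP^A+U^A{\cal E}\bigr)'+D_B\bigl(e^{2\beta}F^{BA}+U^BP^A-U^AP^B\bigr)=0,\tag{3.12}$$

where the indices of $F^{BA}$ are raised with $q$.

For a tensor $X_{AB}$, let $\Pi X$ be its symmetric $q$-trace-free part minus $\frac12\psi\,h^{AB}X_{AB}$. Then $\Pi X=0$ precisely when the symmetric $h$-trace-free part of $X$ vanishes. Differentiating the determinant condition gives $h^{AB}\dot h'_{AB}=\langle h',\dot h\rangle_h$ and $h^{AB}h''_{AB}=|h'|_h^2$. The trace-free angular Einstein equation, divided by $-x^2$, thus becomes

$$\dot p_2+\tfrac12(W\psi')'-\tfrac14W\psi|h'|_h^2-\tfrac12x^{-2}\psi\langle h',\dot h\rangle_h+\Pi\bigl(4f\otimes p_1+2x^2Wp_1\otimes p_1-N\bigr)=0,\tag{3.13}$$

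where

$$\begin{aligned}N_{AB}={}&-2x^{-2}e^\beta\nabla_A\nabla_Be^\beta-h_{CA}\nabla_BZ'^C-\tfrac12x^2e^{2\beta}Q_AQ_B-\tfrac12h'_{AB}D_CZ^C\\&-Z^C\nabla_Ch'_{AB}+h'_{AC}h_{BE}(\nabla^CZ^E-\nabla^EZ^C)-8\pi e^{2\beta}D_A\chi D_B\chi .\end{aligned}$$

The coefficients of $\nabla-D$ lie in ${\cal A}_0$. By Eqs.(3.3–8), every term of $N$ therefore lies in ${\cal A}_1$.

Now expand the $x$-derivatives in Eqs.(3.11–13), using Eqs.(3.3,10). The derivative $w'$ occurs only in the combination $\dot w+\frac12x^2Ww'$. The function $M$ occurs linearly and is never differentiated. All other time derivatives occur linearly, through $\dot A_B=\dot a_B+J_1\dot p_{1B}$ and $\dot\psi/x=\dot c+xJ_2\dot p_2$, with coefficients in ${\cal A}_0$. Writing $J\dot w=(J_1\dot p_1,J_2\dot p_2)$, we obtain

$$\dot w+\tfrac12x^2Ww'=G+MG_0+B_0\dot C+BJ\dot w,\qquad G\in{\cal A}_1,\quad G_0,B_0,B\in{\cal A}_0 .\tag{3.14}$$

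In particular, no term is quadratic in $\dot C$.

At $C=L=0$, the part of $G$ linear in $w$ is $G^aw+G^bw$. Here $G^bw=-x(p_0,p_1,\frac32p_2)$, and the three components of $-G^aw$ are

$$\tfrac12D^AD_AJ_1p_0,\qquad \tfrac12J_1\bigl(D_AD^Bp_{1B}+2D^BD_{[B}p_{1A]}\bigr),\qquad (1-2H_3)J_1(1+H_2)D_{\langle A}D^Cp_{2B\rangle C},\tag{3.15}$$

with angle brackets on indices denoting the symmetric trace-free part. Each component contains two angular derivatives and one factor $J_1$.

It remains to secure the supplementary equations. Suppose that Eq.(3.14) has a smooth solution. The identity $\nabla_\mu\nabla_\nu F^{\mu\nu}=0$ shows that $r^2e^{2\beta}$ times the $r$ component of the Maxwell equations is independent of $r$. Its limit is $\dot{\cal E}|_{x=0}+D^A\dot a_A$, which vanishes by Eq.(3.5). Hence $T_{\mu\nu}$ is conserved.

The Bianchi identities then give all the Einstein equations, provided that the $uu$ and $uA$ equations hold at order $r^{-2}$ ([15], Sec.3). These two conditions are Eqs.(2.11a,b) of [16]. They apply when

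$$T_{uu},T_{uA}=O(r^{-2}),\quad T_{rA}=O(r^{-3}),\quad T_{rr},T_{ur}=O(r^{-4}),\quad T_{AB}=O(r^{-1})q_{AB}+O(r^{-2}),$$

as is the case here. The first condition is Eq.(2.5). In the second, the angular-momentum aspect of [16] equals $-3L$ plus terms of the form $c\,Dc$. The matter enters through $D\partial_u(\phi_0^2)$ and $\lim r^2T_{uA}$, the latter consisting of terms $\dot\phi_0D\phi_0$ and $\dot a\,Da$. The second condition thus has the form

$$3\dot L+DM=(\text{linear in }D^3c)+(\text{bilinear in }C,\dot C,\text{ with one }D).\tag{3.16}$$

We define $L$ by this equation and $L(T)=0$. Both $M$ and $L$ are now known from the data, and the whole problem has been reduced to Eq.(3.14).

## 4. Solution of the reduced field equations

Let $s=T-u$ and $b=-\frac12x^2(1-2mx)$. Let $b_*$ be a bound for $b$ and its first three $x$-derivatives, valid for $0\le x\le1/r_0$ and $0\le m\le m_*$. Put

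$$\nu^{-1}=2\bigl(r_0^{-1}+(1+b_*)T+1\bigr),\qquad K=2c_0^{1/2}\nu^{-1},\qquad\sigma=8K,\tag{4.1}$$

where $c_0$ is the numerical constant in Eq.(4.8) below. Note that $\sigma$ does not depend on $E$. In this section, constants implied by $\lesssim$ depend only on $T,r_0,m_*,E$.

If $\delta=0$, the solution is Schwarzschild, so suppose that $0<\delta\le1$. Since $C(T)=0$, and since $DM=D\mu$ with $\mu=M-m$, Eqs.(2.5,7) and (3.16) give

$$\sup_u\|C\|_\sigma^2\le2\delta,\qquad \|\mu\|_{7K}\lesssim\|\Delta\|_\sigma+\|C\|_\sigma,\qquad \sup_u\|L\|_{6K}\lesssim\delta .\tag{4.2}$$

Define

$$\lambda=1+\|\dot C\|_\sigma+\|\Delta\|_\sigma,\qquad \rho=\|\Delta\|_\sigma+\lambda\bigl(\|C\|_\sigma+\delta\bigr).$$

Then $\tau(s):=\int_0^s\lambda\le T+E+1$, and $\bar\rho:=\int_0^T\rho$ satisfies $0<\bar\rho\lesssim\delta$. Set

$$t(s,x)=\nu\Bigl(x+(1+b_*)s+\bar\rho^{-1}\!\int_0^s\rho\Bigr)\le\tfrac12,\qquad \kappa(s)=e^{-6b_*s}.\tag{4.3}$$

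We use the majorant $\Phi(t)=\sum_{n\ge0}t^n/(n+1)^2$ [14]. Coefficient by coefficient, one has

$$\Phi^{(i)}\Phi^{(j)}\le7\,\Phi^{(i+j)},\qquad n\,\Phi^{(n-1)}\le4\,\Phi^{(n)} .\tag{4.4}$$

For $i=j=0$, the first inequality follows from $\sum_{l=0}^n[(l+1)(n-l+1)]^{-2}\le\frac{2\pi^2}{3}(n+2)^{-2}$, and the general case follows by differentiation. The second holds because successive coefficients of $\Phi$ have ratio at least $\frac14$.

At each time $s$, define the norms

$$[f]_j=\sup\frac{|\partial_x^nD^kf|}{\kappa^{-n}K^{-k}\,\Phi^{(n+k+j)}(t)},\tag{4.5}$$

the supremum being over $n,k\ge0$, $0\le x\le1/R$ and the sphere. They satisfy

$$\begin{gathered}[f\otimes g]_{i+j}\le7[f]_i[g]_j,\qquad [f]_{j+1}\le4[f]_j,\qquad [H_if]_j\le[f]_j,\\ [Df]_{j+1}\le K^{-1}[f]_j,\qquad [f']_{j+1}\le\kappa^{-1}[f]_j,\qquad [J_if]_j\le\nu^{-1}[f]_{j+1}.\end{gathered}\tag{4.6}$$

The first two follow from Leibniz' rule and Eq.(4.4). The third holds because $t$ increases with $x$, and the next two are immediate. For the last, if $n=0$, use

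$$|D^kJ_if|\le\int_0^x|D^kf|\,dx,\qquad \int_0^x\Phi^{(k+j+1)}(t)\,dx\le\nu^{-1}\Phi^{(k+j)}(t).$$

If $n\ge1$, use $(J_if)'=f-(i-1)H_if$, together with $[H_if]_j\le[f]_j/i$ and $\nu^{-1}\ge2$.

Further, $[x]_0\le\max(r_0^{-1},4)$. Since $\Phi^{(k)}\ge4^{-k}k!$, one also has

$$[f]_0\le\|f\|_{4K}\qquad\text{for }f\text{ independent of }x.\tag{4.7}$$

Each operation in (a)–(d) is therefore a bounded linear map, a bounded bilinear map, or a convergent power series. Hence every expression in ${\cal A}_j$ is an analytic function of $(w,C,L)$ near the origin, vanishing there, when the arguments are measured by $[w]_0+\|C\|_{6K}+\|L\|_{6K}$ and the value by $[\,\cdot\,]_j$. Its radius of convergence and its bounds depend only on $T,r_0,m_*$. For the terms (3.15), one has more precisely

$$[G^aw]_1\le c_0\nu^{-1}K^{-2}[w]_0=\tfrac14\nu[w]_0,\tag{4.8}$$

with $c_0$ a pure number.

Next, consider the transport problem

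$$\partial_sv+bv'=g,\qquad v|_{s=0}=0 .\tag{4.9}$$

For $X=1/R$, condition (2.3) reads $dX/ds\le b(s,X)$. Also, $x=0$ is a characteristic. Characteristics traced back to $s=0$ thus remain in ${\cal D}$, and $v$ is found by integrating along them. We claim that, for any constants $\alpha,\Lambda>0$,

$$\begin{aligned}[g]_1\le\alpha(1+\rho/\bar\rho)e^{\Lambda\tau}\ \text{ for all }s&\quad\Longrightarrow\quad[v]_0\le\nu^{-1}\alpha e^{\Lambda\tau},\\ [g]_0\le\alpha\lambda e^{\Lambda\tau}\ \text{ for all }s&\quad\Longrightarrow\quad[v]_0\le\Lambda^{-1}\alpha e^{\Lambda\tau}.\end{aligned}\tag{4.10}$$

To see this, fix $k$ and put $v_n=|\partial_x^nD^kv|$. Since $b$ is cubic in $x$ and independent of the angles, along a characteristic

$$\frac{dv_n}{ds}\le|\partial_x^nD^kg|+b_*\Bigl(nv_n+\binom n2v_{n-1}+\binom n3v_{n-2}\Bigr).\tag{4.11}$$

Let $y_n=e^{\Lambda\tau}\kappa^{-n}K^{-k}\Phi^{(n+k)}(t)$. By Eq.(4.4), the bracket in Eq.(4.11), evaluated on the $y_n$, is at most $(1+2+\frac83)ny_n\le6ny_n$. Along a characteristic $dt/ds\ge\nu(1+\rho/\bar\rho)$, so that

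$$\frac{dy_n}{ds}\ge6b_*ny_n+\Lambda\lambda y_n+\nu(1+\rho/\bar\rho)\,e^{\Lambda\tau}\kappa^{-n}K^{-k}\Phi^{(n+k+1)}(t).$$

Thus $\alpha y_n/\nu$ in the first case, and $\alpha y_n/\Lambda$ in the second, is a super-solution of Eq.(4.11). Gronwall's inequality and induction on $n$ give Eq.(4.10).

We now put Eq.(3.14) into the form (4.9). Suppose that $[w]_0\le\delta^{1/2}$. By Eqs.(4.2,6), $[BJg]_0\lesssim\delta^{1/2}[g]_1$. For small $\delta$, the operator $1-BJ$ is then invertible by a Neumann series, and Eq.(3.14) says that

$$\dot w=(1-BJ)^{-1}\Xi,\qquad \Xi=-\tfrac12x^2Ww'+G+MG_0+B_0\dot C .\tag{4.12}$$

Equivalently, $\partial_sw+bw'=-\Gamma_0(w)-\Gamma_1(w)$, where

$$\begin{aligned}\Gamma_1&=\bigl(x^3\mu-\tfrac12x^2W_1\bigr)w'+G-G^bw,\\ \Gamma_0&=G^bw+MG_0+B_0\dot C+BJ(1-BJ)^{-1}\Xi .\end{aligned}$$

For $[w]_0,[\tilde w]_0\le\delta^{1/2}$, there is a constant $c_1\lesssim1$ such that

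$$\begin{aligned}[\Gamma_1(w)-\Gamma_1(\tilde w)]_1&\le\bigl(\tfrac14\nu+c_1\delta^{1/2}+c_1\rho\bigr)[w-\tilde w]_0,\\ [\Gamma_0(w)-\Gamma_0(\tilde w)]_0&\le c_1\lambda\,[w-\tilde w]_0,\\ [\Gamma_0(0)+\Gamma_1(0)]_1&\le c_1\rho .\end{aligned}\tag{4.13}$$

In the first line, $\frac14\nu$ comes from Eq.(4.8), and $c_1\rho$ comes from $[\mu]_0\lesssim\rho$. The other terms involving $w$ are at least quadratic in $(w,C,L)$, all of which are $O(\delta^{1/2})$. The second line uses $[M]_0+[\dot C]_0\lesssim\lambda$. This makes $\Xi$ Lipschitz into $[\,\cdot\,]_1$ with constant $O(\lambda)$, and the factor $J$ returns it to $[\,\cdot\,]_0$. The third line holds because, at $w=0$, every expression in ${\cal A}_j$ is $O(\|C\|_\sigma+\delta)$.

Take $\Lambda=8c_1$. Consider fields on ${\cal D}$ whose $(x,\theta)$-derivatives are all continuous, with the complete norm

$$|||w|||=\sup_se^{-\Lambda\tau(s)}[w(s)]_0 .$$

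For small $\delta_0$, the ball $|||w|||\le2c_1\bar\rho/\nu$ lies within $[w]_0\le\delta^{1/2}$. Map $w$ to the solution of Eq.(4.9) with $g=-\Gamma_0(w)-\Gamma_1(w)$. By Eqs.(4.10,13), the image of $0$ has norm at most $c_1\bar\rho/\nu$. The Lipschitz constant is at most

$$\tfrac14+\nu^{-1}c_1(\delta^{1/2}+\bar\rho)+\tfrac18\;\le\;\tfrac12$$

for small $\delta_0$. The map is therefore a contraction of the ball. Its fixed point satisfies

$$\sup_s[w]_0\lesssim\delta,\tag{4.14}$$

and is the only solution with $[w]_0\le\delta^{1/2}$.

The function $m$ cancels from the equation, which is Eq.(4.12), and $1-BJ$ is a Volterra operator in $x$. If $w$ is $n$ times continuously differentiable in $u$, with values in smooth functions of $(x,\theta)$, then so are $B$ and $\Xi$, and hence so is $\dot w$. By induction, $w$ is smooth. By Sec.3, it defines a solution of all the field equations.

Apart from the contribution $-2\mu$ to $V-r+2m$, every field in Eq.(2.8), with its power of $r$, belongs to ${\cal A}_0$. Eqs.(4.2,14) thus give the upper bound in Eq.(2.9). Finally, Eq.(4.12) gives $[\dot w]_1\lesssim\rho$. The differences in Eq.(2.10) consist of $J_1\dot p_0$, $J_1\dot p_1$, $xJ_2\dot p_2$ and a trace term of size $|\psi||\dot\psi|/x$. Each is $O(\rho)$, and $\bar\rho\lesssim\delta$. This completes the proof of Theorem 1.

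Two further properties are preserved by the iteration, starting from $w=0$. If $\phi_0=a=0$, then $p_0=p_1=0$ and the solution is vacuum. If $C$ vanishes near $u=T$, then the solution is exactly Schwarzschild there, or flat if $m_F=0$.

## 5. High-frequency limit: coherent and incoherent radiation

Fix $m$, $m_F$ and an admissible region. Let $C_n$ be a sequence of smooth data for which $\int_0^T\|\dot C_n\|_{2\sigma}^2du$ is bounded. Then $C_n$ and $\Delta_n$ are uniformly bounded, and of uniformly bounded variation, in ${\cal X}_{2\sigma}$. This space is compactly embedded in ${\cal X}_\sigma$, by the Arzelà–Ascoli theorem. By Helly's theorem, every subsequence has a further subsequence converging in ${\cal X}_\sigma$ at each $u$.

Suppose that $C_n$ and $\Delta_n$ tend to zero as distributions. The pointwise limits then vanish almost everywhere. Bounded convergence and the Cauchy–Schwarz inequality give $\delta_n\to0$, so that Theorem 1 applies. Conversely, suppose that $\int d_n\,du\to0$. The lower bound in Eq.(2.9), with Eq.(2.5), shows that $C_n$ and $\Delta_n$ tend to zero as distributions. We have proved:

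**Theorem 2.** *For such a sequence, the following are equivalent:*

*(i) $C_n\to0$ and $m_F+\int_u^T{\cal F}_n\,du\to m(u)$, as distributions on $(0,T)\times S^2$;*

*(ii) for all large $n$ there are solutions on ${\cal D}$ with final data $(C_n,m_F)$, for which $\int_0^Td_n\,du\to0$.*

The average over time in [1] is thus performed by the field equations themselves. The average over angles is a real hypothesis on the radiation. For example, a single mode $C_n=f_n(u)e(\theta)$, with $\langle e,e\rangle$ non-constant, cannot converge in this sense to a Vaidya metric which loses mass.

We next construct data satisfying the hypothesis. Choose finitely many complete multiplets of real orthonormal harmonics, of any spins, and list their members as $e_1,\dots,e_I$. By rotational invariance, $\sum\langle e_i,e_i\rangle$ is constant over each multiplet. We scale the multiplets, in any desired proportions, so that

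$$\sum_{i=1}^I\langle e_i,e_i\rangle=1\quad\text{everywhere on the sphere}.\tag{5.1}$$

Choose $\gamma_1,\gamma_2,\ldots\in C_c^\infty(0,1)$ whose derivatives are orthonormal in $L^2$. Constants may now depend on these choices.

Divide $[0,T]$ into intervals $[u_j,u_{j+1}]$ of equal length $\epsilon$. Put $m_F=m(T)$ and $\eta_j=m(u_j)-m(u_{j+1})$, and let $m_R=\sum\eta_j$ be the radiated mass. On the $j$-th interval, set

$$C=(\epsilon\eta_j)^{1/2}\sum_i\gamma_i\Bigl(\frac{u-u_j}\epsilon\Bigr)e_i .\tag{5.2}$$

The integral of ${\cal F}$ over this interval is exactly $\eta_j$, in every direction. (The analogous condition for a single short pulse was used in [17].) Hence $\Delta(u_j)=0$, and on the interval

$$\|\Delta\|_\sigma\lesssim\eta_j,\qquad\|C\|_\sigma\lesssim(\epsilon\eta_j)^{1/2},\qquad\|\dot C\|_\sigma\lesssim(\eta_j/\epsilon)^{1/2}.$$

Since $\sum(\epsilon\eta_j)^{1/2}\le(Tm_R)^{1/2}$, the integral $\int\|\dot C\|_\sigma du$ is bounded independently of $\epsilon$, and $\delta\lesssim\epsilon m_R^{1/2}$. Theorem 1 now gives:

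**Theorem 3.** *For every non-increasing $m$, every admissible region and all small $\epsilon$, the data (5.2) generate an exact solution on ${\cal D}$, with*

$$d(u)\lesssim\epsilon m_R^{1/2}+(\epsilon\eta_j)^{1/2}+\eta_j\qquad(u_j\le u\le u_{j+1}).\tag{5.3}$$

*In all cases $\int d\,du=O(\epsilon)$. The convergence is uniform if $m$ is continuous, and $\sup d=O(\epsilon)$ if $m$ is Lipschitz. If only spin-2 modes are used, the solutions are vacuum.*

The order $\epsilon$ cannot be improved. Take any data which radiate a mass $m_R$ and have mean-square frequency at most $\epsilon^{-2}$, in the sense that $\iint|\dot C|^2\le\epsilon^{-2}\iint|C|^2$. Then $m_R\lesssim\epsilon^{-2}\sup|C|^2$, and the lower bound in Eq.(2.9) gives $\sup d\gtrsim\epsilon m_R^{1/2}$.

The radiation envisaged in [1] is incoherent. To model it, suppose that $m_R>0$ and that $m$ is Lipschitz, with constant $P$. Replace Eq.(5.2) by

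$$C=(\epsilon\eta_j)^{1/2}\sum_i\bigl(\gamma_1\cos\vartheta_{ij}+\gamma_2\sin\vartheta_{ij}\bigr)\Bigl(\frac{u-u_j}\epsilon\Bigr)\,e_i ,\tag{5.4}$$

with independent, uniformly distributed phases $\vartheta_{ij}$. Assume that $\langle e_i,e_k\rangle\not\equiv0$ for some $i\ne k$. This holds for any spin-2 multiplet, since there are only two polarisations at each point. Then

$$\Delta(u_l)=\sum_{j\ge l}\eta_j\zeta_j,\qquad \zeta_j=2\sum_{i<k}\cos(\vartheta_{ij}-\vartheta_{kj})\langle e_i,e_k\rangle .\tag{5.5}$$

The $\zeta_j$ are independent, bounded and of mean zero, and they lie in a fixed finite-dimensional space. Their variance is ${\Bbb E}\,\zeta_j^2=2\sum_{i<k}\langle e_i,e_k\rangle^2\not\equiv0$.

Let $\Delta_*=\max_l\|\Delta(u_l)\|_\sigma$. The bounds on $C$ and $\dot C$ are unchanged, so that

$$\delta\lesssim\epsilon(P^{1/2}+P)+\Delta_* .\tag{5.6}$$

The same bound holds for $\sup d$ whenever $\delta\le\delta_0$. Moreover,

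$$\epsilon m_R^2/T\le\sum\eta_j^2\le\epsilon P^2T .$$

Hoeffding's inequality, applied to each component and each $l$, shows that $\delta>\delta_0$ has probability $O(e^{-c_2/\epsilon})$, for some $c_2>0$. Doob's inequality gives ${\Bbb E}\,\Delta_*^2\lesssim\epsilon P^2$.

In the other direction, $C(0)=0$, so that Eq.(2.9) gives $d(0)\ge2\sup_\theta|\Delta(0)|$. The mean square of this last quantity is at least a constant times $\sum\eta_j^2$. It is bounded, so the exceptional event contributes only an exponentially small amount. Hence:

**Theorem 4.** *For the data (5.4), an exact solution exists on ${\cal D}$ with probability $1-O(e^{-c_2/\epsilon})$. On this event, and for small $\epsilon$, the root-mean-square value of $\sup_ud(u)$ lies between two positive multiples of $\epsilon^{1/2}$.*

For incoherent radiation, the leading correction to the Vaidya metric is therefore the fluctuation of the mass aspect. It exceeds the wave amplitude by a factor of order $\epsilon^{-1/2}$.

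The upper bounds are uniform as the mass tends to zero. They thus apply also to the quasi-static regime of [1], in which the wavelength is comparable to the mass and both are small compared with $T$. With $T=1$ and $P$ of order $\epsilon$, the mass is of order $\epsilon$, while Eqs.(5.3,6) give errors of order $\epsilon^{3/2}$ (in root mean square, for random phases). This holds on $r\ge r_0+\frac12(T-u)$, for fixed $r_0$.

## 6. Conclusion

The Vaidya description proposed in [1] has been shown to hold for exact solutions, for all three spins, from null infinity into the region $r<2m$. The deviation is controlled by the wave amplitude and the anisotropy of the integrated flux. In particular, for every $\eta>0$, the whole region $r\ge\eta$, $0\le u\le T$ of the completely evaporating Vaidya space-time is a uniform limit of smooth vacuum space-times. Reversing time gives the corresponding statements for collapse, with data on past null infinity.

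The results have three limitations. First, the data must be analytic in the angles with a sufficiently large radius, and uniqueness has been proved only within the analytic class of Sec.4. Second, the constants grow as $r_0/T\to0$, so that the quasi-static regime is controlled only at radii comparable with $T$. Third, the solutions are classical and Lorentzian, with the radiation prescribed. The complex boundary-value problem of [1] and the quantum origin of the flux are not addressed.
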